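\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{remark}{\par\smallskip\noindent$\triangleleft$ {\bf Remark:}}{$\triangleright$\par\medskip}
\newcommand{\db}{\bar\partial}
\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\fm}{\mathfrak m}
\newcommand{\sh}{\mathsf h}\newcommand{\sg}{\mathsf g}\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Universality for Discrete Orthogonal Polynomial Ensembles Without Analyticity or Genericity, and a Necessary and Sufficient Local Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
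\maketitle

\begin{abstract}
Baik, Kriecherbauer, McLaughlin, and Miller proved that the discrete sine and Airy kernels govern discrete orthogonal polynomial ensembles whose potential and node density are analytic and whose equilibrium measure is generic. We remove both restrictions. Near a site where the one-point function stays away from $0$ and $1$, the discrete sine kernel appears if and only if the weights are asymptotically geometric. A quantitative version holds with an optimal error and no hypothesis on distant weights. For $C^{1,\alpha}$ potentials and $C^\alpha$ node densities, the sine approximation is uniform across bands, voids, saturated regions, and all interior transitions between them, however singular. For $\alpha>1/2$ we obtain the Airy kernel at square-root edges and the Tracy-Widom law. The proofs use a difference equation for the underlying interpolation problem and require no parametrix.
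\end{abstract}

\section{Introduction}
Let $X=\{x_n\}$ be a finite set of real nodes, indexed in increasing order by consecutive integers and carrying weights $w_n>0$. Let $p_l(z)=\gamma_lz^l+\cdots$, $\gamma_l>0$, be the orthonormal polynomials. For $0<k<\#X$ set
\[
\cK(z,\zeta):=\sum_{l<k}p_l(z)p_l(\zeta),\qquad K_{jn}:=\sqrt{w_jw_n}\,\cK(x_j,x_n).
\]
The matrix $K$, extended by zero to $\ell^2(\mathbb Z)$, is an orthogonal projection. The associated \emph{ensemble} is the random set $S$ of $k$ indices with probability proportional to $\prod_{j<n}(x_j-x_n)^2\prod_nw_n$, the products being taken over $S$. Its correlation functions are the principal minors of $K$, so asymptotics for $K$ give asymptotics for all local statistics. We compare $K$ with the discrete sine kernel
\[
\cS_\rho(j):=\frac{\sin\pi\rho j}{\pi j},\qquad\cS_\rho(0):=\rho,\qquad0\le\rho\le1.
\]

\subsection{Basic assumptions.}\label{sec:ass}
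Fix $0<\alpha<1$ and $M\ge2$. We use two alternative sets of assumptions.

\subsubsection{Local assumptions.}
Put
\[
h_n:=x_{n+1}-x_n,\qquad g_n:=\frac1{2h_n}\log\frac{w_{n+1}}{w_n}.
\]
The nodes are \emph{separated} if $h_n\ge1/M$ for all $n$. We say that $(H_L)$ holds if they are separated, $x_0=0$, the nodes $x_n$ exist for $|n|\le L+1$, and
\[
h_n\le M,\qquad|h_j-h_n|+|g_j-g_n|\le M\big(|j-n|/L\big)^\alpha\qquad\text{for }|j|,|n|\le L.
\]
The degree $k$ and the weights outside this window are arbitrary.

\subsubsection{Global assumptions.}\label{sec:G}
Let $\rho^0\in C^\alpha[a,b]$ be a strictly positive probability density. As in \cite{BKMM}, for $0\le n<N$ let
\[
\int_a^{x_n}\rho^0(x)\,dx=\frac{2n+1}{2N},\qquad w_n=e^{-NV(x_n)-\tilde V_N(x_n)}\prod_{l\ne n}|x_n-x_l|^{-1},\qquad k=cN+O(1),
\]
where $0<c<1$. We assume that $V\in C^{1,\alpha}_{\rm loc}(a,b)$ and that $V$ has modulus of continuity $O(s\log(1/s))$ on $[a,b]$. The corrections $\tilde V_N$ are uniformly bounded on $[a,b]$ and uniformly Lipschitz on compact subsets of $(a,b)$.

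\subsection{The goal.}
The universality theorems of \cite[\S3.4]{BKMM} require $V$, $\tilde V_N$, and $\rho^0$ to be analytic near $[a,b]$. They also require the equilibrium measure to be generic: no constraint is touched at an isolated point, every band edge is of square-root type, and a constraint is active at both $a$ and $b$. We wish to do without these hypotheses, and to identify the property of the weights that produces the discrete sine kernel.

\subsection{Motivation.}
Later work on discrete ensembles has kept analyticity. Bleher and Liechty \cite{BL} treated an infinite lattice. Guionnet and Huang \cite{GH} proved rigidity and edge universality for discrete $\beta$-ensembles with an analytic ratio of consecutive weights and an off-critical equilibrium measure. The works \cite{BGG,BoGG} concern macroscopic statistics, and Claeys and Silva \cite{CS} transfer an already known local limit to deformed ensembles. As far as we know, \cite{BKMM,BL} remain the most general sources for the discrete sine kernel in these ensembles.

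More is known for continuous weights. Levin and Lubinsky \cite{LL} proved bulk universality for varying weights of low regularity. McLaughlin and Miller \cite{MM} treated the bulk and the edge for potentials with two Lipschitz derivatives. Bourgade and Huang \cite{BH} characterized the continuous limit processes by loop equations. For a fixed measure, Eichinger, Luki\'c, and Woracek \cite{ELW}, building on \cite{ELS}, gave necessary and sufficient conditions for the sine kernel. In these bulk results the limit process lives on the line. In ours the lattice survives in the limit.

\subsection{Methodology.}
We study the matrix $A(z)$ that carries the solution of the interpolation problem of \cite{BKMM} from one node to the next. For special weights on a uniform lattice this is a Lax matrix of Borodin and Boyarchenko \cite{BB}, and its trace is the observable in the Nekrasov equation of \cite{BGG}. For general data $A$ is only almost analytic; the use of such extensions follows \cite{MM}. The argument has three steps.
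\begin{enumerate}
\item Herglotz functions, which are also central in \cite{ELS}, give bounds on $A$ that blow up polynomially near the real axis (\S\ref{sec:diff}).
\item Almost analyticity removes the blow-up, so that $A$ is as regular as the data.
\item Two contour integrals recover $K$ from the nearly constant matrix $A$.
\end{enumerate}
Steps 2 and 3 occupy \S\ref{sec:asym}. The results are stated in \S\ref{sec:results} and proved in \S\ref{sec:pflocal} and \S\ref{sec:pfglobal}.

We write $z=x+iy$. Constants in $O(\cdot)$, $\lesssim$, and $\asymp$ depend only on the fixed parameters of the statement at hand. The letter $\epsilon$ denotes a small positive constant of the same kind, which may be decreased from line to line. Matrix norms are Hilbert-Schmidt norms.

\section{Universal Asymptotic Properties of the Ensembles}\label{sec:results}
\subsection{Results under local assumptions.}\label{sec:local}
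\begin{theorem}[Criterion for the discrete sine kernel]\label{thm:iff}
Consider a sequence of ensembles with separated nodes such that $x_n\to n$ for each $n\in\mathbb Z$, and let $0<\rho<1$. Then $K_{jn}\to\cS_\rho(j-n)$ for all $j,n$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] $K_{00}\to\rho$, and there is $\delta>0$ such that for each $n$ all limit points of $K_{nn}$ lie in $[\delta,1-\delta]$.
\item[(ii)] $g_n-g_0\to0$ for each $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For integer nodes, (ii) reads $w_{n+1}w_{n-1}/w_n^2\to1$. Condition (i) says that we are in the bulk. It does not follow from (ii): weights $e^{sn}$ with very large $s$ freeze the particles at the rightmost nodes.
\end{remark}

\begin{theorem}[Local universality with an error bound]\label{thm:local}
Suppose that $(H_L)$ holds and that $\delta\le K_{nn}\le1-\delta$ for $|n|\le L$, where $\delta>0$. Then, with $\rho:=K_{00}$,
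\[
|K_{jn}-\cS_\rho(j-n)|\le C(\alpha,M,\delta)\Big(\frac{|j|+|n|}L\Big)^\alpha\qquad\text{for }|j|,|n|\le L.
\]
\end{theorem}

\begin{remark}
The order $L^{-\alpha}$ is optimal. Multiplying $w_0$ by $1+s$, where $s=L^{-\alpha}$, preserves the hypotheses up to constants. It multiplies $K_{00}$ by $(1+s)/(1+s\rho)$ and $K_{10}$ by $\sqrt{1+s}/(1+s\rho)$. Thus $K_{10}-\cS_{K_{00}}(1)$ changes by $s[(\frac12-\rho)\cS_\rho(1)-\rho(1-\rho)\cos\pi\rho]+O(s^2)$, and the bracket is nonzero near $\rho=1/3$.
\end{remark}

\subsection{Results under global assumptions.}\label{sec:global}
Write $\cL^\nu(z):=\int\log|z-x|\,d\nu(x)$ and $\varphi:=V+\cL^{\rho^0dx}$. Let $\mu$ minimize $\int(\varphi-\cL^\mu)\,d\mu$ among measures of mass $c$ with $0\le\mu\le\rho^0dx$. This is $c\mu^c_{\min}$ in \cite{BKMM}. By \cite{DS}, it exists, is unique, and is characterized by the existence of a constant $\ell_c$ such that
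\begin{equation}\label{eq:EL}
E:=\varphi-2\cL^\mu\le\ell_c\ \text{ on }\supp\mu,\qquad E\ge\ell_c\ \text{ on }\supp(\rho^0dx-\mu).
\end{equation}
Define the \emph{filling fraction} $q$ by $d\mu=q\rho^0dx$. Voids, bands, and saturated regions correspond to $q=0$, $0<q<1$, and $q=1$. The next three theorems hold under the assumptions of \S\ref{sec:G}.

\begin{theorem}[Uniform universality of the discrete sine kernel]\label{thm:unif}
The density $q$ can be chosen so that $\cos\pi q\in C^\alpha_{\rm loc}(a,b)$. For every compact $J\subset(a,b)$,
\[
\lim_{N\to\infty}\ \max_{x_n\in J}\ \sum_{j\in\mathbb Z}\big|K_{n+j,n}-\cS_{q(x_n)}(j)\big|^2=0.
\]
\end{theorem}

\begin{theorem}[Asymptotics of the kernel and the polynomials in bands]\label{thm:band}
Let $J\subset(a,b)$ be compact with $0<q<1$ on $J$, and set $\varepsilon_j:=N^{-\alpha}(|j|^\alpha+\log^2N)$. For large $N$, uniformly for $x_n\in J$ and $|j|\le\epsilon N$,
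\[
K_{n+j,n}=\cS_{q(x_n)}(j)+O(\varepsilon_j),\qquad\sqrt{Nw_{n+j}}\,p_k(x_{n+j})=a_n\cos\big(\pi q(x_n)j+\phi_n\big)+O(|j|\varepsilon_j).
\]
Here $a_n\asymp1$ and $\phi_n\in\mathbb R$ depend on $N$ but not on $j$.
\end{theorem}

\begin{theorem}[Airy kernel and Tracy-Widom law at band edges]\label{thm:edge}
Let $\alpha>1/2$. Suppose that for some $\beta\in(a,b)$ and $\omega>0$,
\begin{equation}\label{eq:sqrt}
\rho^0(x)q(x)=\frac{\omega^{3/2}}\pi(\beta-x)_+^{1/2}+O(|x-\beta|^\alpha)\qquad\text{as }x\to\beta.
\end{equation}
Put $\xi_n:=\omega N^{2/3}(x_n-\beta)$. Then, uniformly for bounded $\xi_j$ and $\xi_n$,
\[
\frac{N^{1/3}\rho^0(\beta)}\omega K_{jn}=\mathbb A(\xi_j,\xi_n)+o(1),\qquad\mathbb A(\xi,\xi'):=\frac{Ai(\xi)Ai'(\xi')-Ai'(\xi)Ai(\xi')}{\xi-\xi'}.
\]
If also $E>\ell_c$ on $(\beta,b]$, then $\mathbb P(\max_{n\in S}\xi_n\le s)\to\det(1-\mathbb A|_{[s,\infty)})$ for each $s\in\mathbb R$.
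\end{theorem}

The other three types of edge follow by reflection and duality. Duality means the following algebraic fact \cite[\S3.2, \S7.1]{BKMM}. The holes form the ensemble with data $(-V,-\tilde V_N,N-k)$, and its kernel is $\delta_{jn}-(-1)^{j+n}K_{jn}$. By \eqref{eq:EL} its filling fraction is $1-q$.

\begin{remark}
For analytic generic data, \cite{BKMM} gives the smaller error $O(1/N)$ in bands, a rate at edges, and asymptotics of $p_k$ in the whole plane. We do not recover these refinements.
\end{remark}

\section{A Difference Equation for the Interpolation Problem}\label{sec:diff}
\subsection{The basic interpolation problem.}
Assume that the nodes are separated. Put
\[
u(z):=\begin{pmatrix}p_k(z)/\gamma_k\\\gamma_{k-1}p_{k-1}(z)\end{pmatrix},\qquad v(z):=\sum_n\frac{w_nu(x_n)}{z-x_n},\qquad P:=(u,v),\qquad f_n:=\sqrt{w_n}\,u(x_n).
\]
By orthogonality $P(z)z^{-k\sigma_3}\to\mathbb I$ at infinity \cite[Proposition 1.3]{BKMM}, where $\sigma_3={\rm diag}(1,-1)$. Write $e\wedge f:=e_1f_2-e_2f_1$. The Christoffel-Darboux formula reads $u(z)\wedge u(\zeta)=(z-\zeta)\cK(z,\zeta)$, so
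\begin{equation}\label{eq:CD}
K_{jn}=\frac{f_j\wedge f_n}{x_j-x_n},\qquad K_{nn}=w_n\,u'(x_n)\wedge u(x_n).
\end{equation}
Define
\[
m(z):=\sum_n\frac{K_{nn}}{z-x_n},\qquad\sigma(z):=\sum_n\frac{K_{nn}}{|z-x_n|^2}.
\]
Then $\Im m=-y\sigma$. If $z$ and $\zeta$ are at distance $\gtrsim1$ from $X$ and $|\zeta-z|\lesssim1$, then
\begin{equation}\label{eq:sigma}
|m'(z)|\le\sigma(z)\lesssim\frac1{1+|y|},\qquad\sigma(\zeta)\asymp\sigma(z),\qquad m(\zeta)=m(z)+O(\sigma(z)).
\end{equation}

\begin{lemma}\label{lem:ratio}
For $z\notin X$ let $Q:=(\zeta-z)\,{\rm diag}\big((z-x_n)^{-1}\big)K$. Then $u(\zeta)\wedge v(z)=\det(1+Q)$. In particular $u\wedge v=1$ and $u'\wedge v=m$. If $\dist(z,X)\gtrsim1$ and $|\zeta-z|\lesssim1$, then
\begin{equation}\label{eq:ratio}
u(\zeta)\wedge v(z)=e^{(\zeta-z)m(z)}\big(1+O(\sigma(z))\big).
\end{equation}
\end{lemma}
\begin{proof}
The identity is known (compare \cite{BDS}); we include the argument. We have $\det(1+Q)=\mathbb E\prod_{l\in S}\frac{\zeta-x_l}{z-x_l}$. As a function of $z$ this vanishes at infinity. It has simple poles with residues $(\zeta-x_n)c_n$, where $c_n:=\mathbb E\big[1_{n\in S}\prod_{l\in S\setminus n}\frac{\zeta-x_l}{x_n-x_l}\big]$. By the formula for the law of $S$, $c_n/w_n$ is a polynomial in $x_n$ of degree less than $k$. Lagrange interpolation gives $\sum c_np(x_n)=p(\zeta)$ when $\deg p<k$. Hence $c_n=w_n\cK(\zeta,x_n)$, and the residues agree with those of $u(\zeta)\wedge v(z)$.

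Finally, $\tr Q=(\zeta-z)m(z)$, and the squared moduli of the eigenvalues of $Q$ sum to at most $\|Q\|^2=|\zeta-z|^2\sigma(z)$. This gives \eqref{eq:ratio}.
\end{proof}

\subsection{Frames.}
Replacing $P$ by $\Gamma P$ with $\Gamma\in SL_2(\mathbb R)$ preserves all wedge products. We call such a choice a \emph{frame}. Let $W:=uv^T$, so that $\|W\|=|u||v|\ge1$. Comparing residues gives
\begin{equation}\label{eq:W}
W(z)=W_\infty+\sum_n\frac{f_nf_n^T}{z-x_n},\qquad W_\infty=\Gamma\begin{pmatrix}0&1\\0&0\end{pmatrix}\Gamma^T.
\end{equation}

\begin{lemma}\label{lem:frame}
Let $z$ and $z_0$ lie in the upper half-plane, and let $\ell\ne0$ be a real row vector.
\begin{enumerate}
\item[(a)] There is a frame in which $\|W(z_0)\|=1$.
\item[(b)] In any frame $\|W(z)\|\lesssim e^{d(z,z_0)}\|W(z_0)\|$, where $d$ is the distance in the metric $|dz|/y$.
\item[(c)] $(\ell u)'/\ell u=m+O(1/y)$ and $(\ell v)'/\ell v=-m+O(1/y)$.
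\item[(d)] $|\ell u(z)|$ and $|\ell v(z)\prod_n(z-x_n)|$ are nondecreasing in $y\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $f_n$ span $\mathbb R^2$, so $-\Im W$ is positive definite. Choose the frame so that $-\Im W(z_0)=s\mathbb I$, and write the symmetric part of $W(z_0)$ as $B-is\mathbb I$. Since $W_{12}-W_{21}=1$ and $\det W=0$, we get $\tr B=0$ and $\det B=s^2-\frac14$. Hence $\|W(z_0)\|^2=-2\det B+2s^2+\frac12=1$, which is (a).

By the Schwarz-Pick lemma, a holomorphic function on the half-plane that omits real values has logarithmic derivative at most $1/y$ in modulus. This applies to $\ell W\ell^T=(\ell u)(\ell v)$, and (b) follows by polarization. Also, the two real polynomials in (d) have only real zeros, which gives (d).

Since no $\ell u$ vanishes in the half-plane, $\ell u/\tilde\ell u$ omits real values when $\ell$ and $\tilde\ell$ are independent. So the functions $(\ell u)'/\ell u$ differ from one another by at most $1/y$. In the frame (a) at $z$,
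\[
m=u'\wedge v=\frac{u_1'}{u_1}+\Big(\frac{u_1'}{u_1}-\frac{u_2'}{u_2}\Big)u_2v_1,\qquad|u_2v_1|\le1.
\]
This proves the first half of (c). The second half follows from the bound for $(\ell u)(\ell v)$.
\end{proof}

\subsection{The transfer matrix $A(z)$.}
Now assume $(H_L)$ with $L$ large. We \emph{normalize} by the substitutions
\[
P\to Pe^{g_0z\sigma_3},\qquad w_n\to w_ne^{-2g_0x_n},\qquad g_n\to g_n-g_0,\qquad m\to m+g_0.
\]
They leave $f_n$ and $W$ unchanged. With $K$ and $\sigma$ kept as they were, \eqref{eq:CD}--\eqref{eq:W} and Lemma~\ref{lem:frame} remain valid. The same is true of the \emph{rescaling} $(u,v,w_n)\to(su,v/s,w_n/s^2)$ with $s>0$.

Let $r:=1/(8M)$, and let $\chi$ be a smooth probability density supported in $[-1,1]$. Let $h_*(x):=h_n$, where $x_n$ is the node closest to $x$ among those with $|n|\le L$. Put
\begin{equation}\label{eq:ext}
h(z):=\int h_*\big(x+s\max(r,|y|)\big)\chi(s)\,ds,
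\end{equation}
and define $g(z)$ from the $g_n$ in the same way. These functions are real and bounded. They equal $h_n$ and $g_n$ when $|z-x_n|<2r$, and by $(H_L)$
\[
|\nabla h|+|\nabla g|\lesssim\lambda(y):=L^{-\alpha}(1+|y|)^{\alpha-1}.
\]
Let $D:=\{|z|\le\epsilon L\}$ and $D':=\{z\in D:\dist(z,X)\ge2r\}$. Since $h(z)=h_n+O(L^{-\alpha})$ at bounded distance from $x_n$, we have $\dist(z+h(z),X)\ge r$ on $D'$. Define
\[
\cA(z;\sh,\sg):=P(z+\sh)e^{\sh\sg\sigma_3}P(z)^{-1},\qquad A(z):=\cA(z;h(z),g(z)),\qquad t:=\tr A,\qquad\psi:=h\,(g+m).
\]
Explicitly, for a vector $f$,
\begin{equation}\label{eq:cA}
\cA f=e^{\sh\sg}\,\big(f\wedge v(z)\big)\,u(z+\sh)+e^{-\sh\sg}\,\big(u(z)\wedge f\big)\,v(z+\sh).
\end{equation}
Since $e^{2h_ng_n}=w_{n+1}/w_n$, the residues of the two terms of $A$ at $x_n$ cancel. So $A$ is holomorphic for $|z-x_n|<2r$ and Lipschitz in $D$. Moreover
\begin{equation}\label{eq:rec}
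\det A=1,\qquad A(\bar z)=\overline{A(z)},\qquad f_{n+1}=A(x_n)f_n.
\end{equation}
The real number $t(x_n)$ depends neither on the frame nor on which node is taken as the origin.

For $z\in D'$ and complex $\sh$ with $|\sh-h(z)|\le r/2$, formulae \eqref{eq:sigma}, \eqref{eq:ratio}, and \eqref{eq:cA} give
\[
\tr\cA=e^{\sh(\sg+m(z))}\big(1+O(\sigma)\big)+e^{-\sh(\sg+m(z))}\big(1+O(\sigma)\big).
\]
The two error terms are holomorphic in $(z,\sh)$ and independent of $\sg$. Cauchy's estimate in $\sh$ and the chain rule therefore give, on $D'$,
\begin{equation}\label{eq:t}
t=2\cosh\psi+O\big(\sigma e^{|\Re\psi|}\big),\qquad\db t=2\sinh\psi\,\db\psi+O\big(\sigma\lambda(1+|m|)e^{|\Re\psi|}\big),
\end{equation}
where $\db\psi=(g+m)\db h+h\db g$.

\section{Asymptotic Analysis}\label{sec:asym}
\subsection{Two lemmas on almost analytic functions.}
Let $\cC\phi(z):=\frac1\pi\iint\phi(\zeta)(z-\zeta)^{-1}d^2\zeta$, so that $\db\,\cC\phi=\phi$. In both lemmas $F$ is Lipschitz and may be vector-valued.

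\begin{lemma}\label{lem:dbar}
Suppose that for some constants $p,C>0$ we have in $D$
\[
|F(z)|\lesssim\Big(\frac L{1+|y|}\Big)^p,\qquad|\db F(z)|\lesssim\lambda(y)\Big(1+\sup_{|\zeta-z|\le C}|F(\zeta)|\Big).
\]
Then, after decreasing $\epsilon$, we have $|F|\lesssim1$ and $|F(z)-F(z')|\lesssim(|z-z'|/L)^\alpha$ in $D$.
\end{lemma}
\begin{proof}
The integral of $|\Im\zeta|^{\alpha-1}|z-\zeta|^{-1}$ over any disc of radius $s$ is $O(s^\alpha)$. So if $|\phi|\le\lambda$ and $\phi$ is supported in such a disc, then $|\cC\phi|\lesssim(s/L)^\alpha$. A dyadic decomposition about $z$ also gives $|\cC\phi(z)-\cC\phi(z')|\lesssim(|z-z'|/L)^\alpha$.

Let $z_0$ maximize $(\epsilon L-|z|)^p|F(z)|$ in $D$, and put $s:=(\epsilon L-|z_0|)/4$ and $F_0:=|F(z_0)|$. We claim that $s^pF_0\lesssim L^p$. This is clear if $s\le C$ or $F_0\le1$. Otherwise $|F|\le2^pF_0$ within distance $2s$ of $z_0$. Hence $F=\Phi+O(\epsilon^\alpha F_0)$ for $|z-z_0|\le s$, with $\Phi$ holomorphic. On a third of the boundary circle we have $|y|\ge s/2$. For small $\epsilon$, subharmonicity of $\log|\Phi|$ gives
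\[
F_0\lesssim F_0^{2/3}\big((L/s)^p+\epsilon^\alpha F_0\big)^{1/3},
\]
with a constant independent of $\epsilon$. Taking $\epsilon$ small proves the claim. Thus $F$ is bounded for $|z|\le\epsilon L/2$. Subtract the Cauchy transform of $\db F$ over $|z|\le\epsilon L/4$ and apply Cauchy's estimate to the remainder. This gives the H\"older bound.
\end{proof}

\begin{lemma}\label{lem:soft}
If $|F|\le\kappa(R/y)^2$ for $|z|\le R$, then $|F-\cC\db F|\lesssim\kappa+\|\db F\|_{L^1}/R$ for $|z|\le R/2$. Here $\db F$ is restricted to $|z|\le R$.
\end{lemma}
\begin{proof}
The function $|F-\cC\db F|^{1/4}$ is subharmonic. Over the disc, the mean of $|F|^{1/4}$ is $O(\kappa^{1/4})$ and the mean of $|\cC\db F|$ is $O(\|\db F\|_{L^1}/R)$.
\end{proof}

\subsection{Regularity of the trace.}
For the rest of \S\ref{sec:asym} we assume $(H_L)$, with $L$ large, and also that after normalization
\begin{equation}\label{eq:field}
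|m(iL)|\lesssim1.
\end{equation}
Write $z^*:=x+i\max(|y|,y_1)$, where $y_1\ge1$ is a large constant.

\begin{prop}\label{prop:trace}
In $D$ we have $|t|\lesssim1$ and $|t(z)-t(z')|\lesssim(|z-z'|/L)^\alpha$. In $D'$ we have $|m|\lesssim1$ and
\begin{equation}\label{eq:t2}
t=2\cosh\psi+O(\sigma),\qquad\db t=2\sinh\psi\,\db\psi+O(\sigma\lambda).
\end{equation}
\end{prop}
\begin{proof}
Integrating \eqref{eq:sigma} from $iL$ gives $|m|\lesssim\log\frac{2L}{1+|y|}$ on $D'$. By \eqref{eq:t}, and the maximum principle near the nodes, $t$ satisfies the first hypothesis of Lemma~\ref{lem:dbar}. On $D'$ we have $\psi(z)=\psi(z^*)+O(1)$. For large $y_1$, \eqref{eq:t} gives $e^{|\Re\psi(z^*)|}\lesssim1+|t(z^*)|$. Therefore
\[
|\db t(z)|\lesssim\lambda(y)\log\frac{2L}{1+|y|}\cdot\big(1+|t(z^*)|\big).
\]
Lemma~\ref{lem:dbar} with exponent $\alpha/2$ shows that $t$ is bounded. Hence so are $\Re\psi$ and $m$, and \eqref{eq:t2} follows. Now Lemma~\ref{lem:dbar} applies with exponent $\alpha$.
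\end{proof}

We record some consequences, valid in any frame. By Lemma~\ref{lem:frame}(c),(d) and the boundedness of $m$, for $z\in D$ and $|\zeta-z|\lesssim1$,
\begin{equation}\label{eq:uv}
|u(\zeta)|\lesssim|u(z^*)|,\qquad\text{and}\qquad|v(\zeta)|\lesssim|v(z^*)|\ \text{ if }\dist(\zeta,X)\ge r/2.
\end{equation}
For the second bound we used that $\prod_n|\zeta-x_n|$ changes by a bounded factor when $|\Im\zeta|$ is raised by a bounded amount, because the nodes are separated. By \eqref{eq:cA},
\begin{equation}\label{eq:cAbound}
\|\cA(z;\sh,\sg)\|\lesssim\|W(z^*)\|\qquad\text{for }z\in D',\quad|\sh-h(z)|,\,|\sg-g(z)|\le r/2.
\end{equation}
Cauchy's estimate and the maximum principle then give, throughout $D$,
\begin{equation}\label{eq:Abound}
\|A(z)\|\lesssim\|W(z^*)\|,\qquad\|\db A(z)\|\lesssim\lambda(y)\|W(z^*)\|.
\end{equation}
Let $\Pi f:=(f\wedge v)u$, so that $\|\Pi\|=\|W\|$. Lemma~\ref{lem:frame}(c) and \eqref{eq:cA} give
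\begin{equation}\label{eq:Aspec}
A=e^{-\psi}\mathbb I+2\sinh\psi\cdot\Pi+O(\|W\|/|y|)\qquad\text{for }|y|\ge1.
\end{equation}

Finally let $\vartheta:=-\Im\psi=hy\sigma$. For $|x|\le M$ and $1\le y\le\epsilon L$, a Riemann sum gives
\begin{equation}\label{eq:Riem}
h(z)\sum_n\frac y{|z-x_n|^2}=\pi+O\big(y^{-1}+(y/L)^\alpha\big),
\end{equation}
where the nodes with $|n|>L$ contribute $O(y/L)$. The number $\vartheta(z)$ is the same sum weighted by $K_{nn}\in[0,1]$. For real $s$, the product formulae for hyperbolic cosines give
\begin{equation}\label{eq:cosh}
|\cosh\psi-\cosh s|\ge2\sin^2(\vartheta/2),\qquad|\cosh\psi+\cosh s|\ge2\cos^2(\vartheta/2).
\end{equation}

\subsection{The oscillatory case.}
\begin{prop}\label{prop:osc}
Suppose that $|t(0)|\le2-\delta$, and write $t(0)=2\cos\theta$ with $0<\theta<\pi$. Then for $|j|\le\epsilon L$,
\begin{equation}\label{eq:Kj0}
K_{j0}=\cS_{\theta/\pi}(j)+O\big((1+|j|)^\alpha L^{-\alpha}\big).
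\end{equation}
In any frame with $\|W(iL)\|\lesssim1$ we have $|f_0|\asymp1$, and there is a real matrix $\bJ=O(1)$ with $\bJ^2=-\mathbb I$ such that
\begin{equation}\label{eq:fj}
f_j=(\cos j\theta+\bJ\sin j\theta)f_0+O(|j|^{1+\alpha}L^{-\alpha}).
\end{equation}
\end{prop}
\begin{proof}
Such a frame exists by Lemma~\ref{lem:frame}(a).

\emph{Step 1: regularity of $A$.} Decrease $\epsilon$ and increase $y_1$. By Proposition~\ref{prop:trace} we then have $|\sinh\psi|\gtrsim1$ in $D$ for $|y|\ge y_1$, and \eqref{eq:Aspec} gives $\|W(z^*)\|\lesssim1+\|A(z^*)\|$. Also $\|W(z^*)\|\lesssim L/(1+|y|)$ by Lemma~\ref{lem:frame}(b). In view of \eqref{eq:Abound}, Lemma~\ref{lem:dbar} applies to $A$. Thus, in $D$,
\begin{equation}\label{eq:Ahold}
\|A(z)\|+\|W(z^*)\|\lesssim1,\qquad\|A(z)-A(0)\|\lesssim(|z|/L)^\alpha.
\end{equation}
By \eqref{eq:W}, $|f_j|^2\le y_1|\tr W(x_j+iy_1)|\lesssim1$. Write $A(0)=\cos\theta+\bJ\sin\theta$. Then $\bJ^2=-\mathbb I$, so the powers of $A(0)$ are bounded. Summing the errors in the recurrence \eqref{eq:rec} gives \eqref{eq:fj}.

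\emph{Step 2: growth along vertical lines.} Rescale so that $w_0=1$. Then $u(0)=f_0$ and $v(z)=f_0/z+v_0+O(z)$ with $v_0$ real. Let $U_1:=|u(iy_1)|$ and $U_2:=|v(iy_1)|$. By \eqref{eq:uv} and \eqref{eq:Ahold}, $|f_0|\lesssim\min(U_1,U_2)$ and $U_1U_2\lesssim1$. Hence
\begin{equation}\label{eq:fU}
|f_0|(U_1+U_2)\lesssim1.
\end{equation}
For $|x|\le M$ and $y\ge1$ we have $\cosh\psi=\cos\theta+O(y^{-1}+(y/L)^\alpha)$. By \eqref{eq:Riem}, $\vartheta$ lies in $[0,\pi]$ up to the same error. So $\vartheta$ is as close to $\theta$ as we wish when $y$ is large and $y/L$ is small. Let $\theta':=\frac12\min(\theta,\pi-\theta)$, and let $\Sigma$ be the boundary of the rectangle $|\Re s|\le\frac12$, $|\Im s|\le\sqrt L$. Integrating Lemma~\ref{lem:frame}(c) vertically gives, for $s\in\Sigma$,
\begin{equation}\label{eq:grow}
|u(h_0s)|\lesssim U_1e^{(\theta+\theta')|\Im s|},\qquad|v(h_0s)|\lesssim U_2e^{-(\theta-\theta')|\Im s|}.
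\end{equation}

\emph{Step 3: two contour integrals.} We have $P(z+h_0)=\cA(z;h_0,0)P(z)$. By \eqref{eq:cAbound}, Cauchy's estimate, and \eqref{eq:Ahold}, on the left side of $\Sigma$ this reads
\begin{equation}\label{eq:shift}
P(h_0(s+1))=\big[A(0)+O\big(L^{-\alpha}(1+|s|)\big)\big]P(h_0s).
\end{equation}
Let $\ell$ be a complex unit row vector with $\ell\bJ=i\ell$, so that $\ell A(0)=e^{i\theta}\ell$. Consider
\[
I_1:=\oint_\Sigma\frac{e^{-i\theta s}\,\ell u(h_0s)}{\sin^2\pi s}\,ds,\qquad I_2:=\oint_\Sigma\frac{e^{-i\theta s}\,\ell v(h_0s)}{e^{-2\pi is}-1}\,ds.
\]
By \eqref{eq:grow} the integrand of $I_l$ is $O(U_le^{-\theta'|\Im s|})$. The denominators are periodic, so by \eqref{eq:shift} the vertical sides cancel up to $O(L^{-\alpha}U_l)$. Hence $I_l=O(L^{-\alpha}U_l)$. The only enclosed pole is $s=0$, and the residues there are
\[
\frac1{\pi^2}\,\ell\big(h_0u'(0)-i\theta f_0\big)\qquad\text{and}\qquad-\frac1{2\pi ih_0}\,\ell\big(h_0v_0+i(\pi-\theta)f_0\big).
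\]
Since $\bJ$ is bounded and $\bJ^2=-\mathbb I$, real vectors satisfy $|f|\lesssim|\ell f|$. Therefore
\[
h_0u'(0)=\theta\,\bJ f_0+O(L^{-\alpha}U_1),\qquad h_0v_0=-(\pi-\theta)\bJ f_0+O(L^{-\alpha}U_2).
\]
At $z=0$ the identity $u\wedge v=1$ reads $u'(0)\wedge f_0+f_0\wedge v_0=1$. Using \eqref{eq:fU} we find
\[
\bJ f_0\wedge f_0=\frac{h_0}\pi+O(L^{-\alpha}),\qquad K_{00}=u'(0)\wedge f_0=\frac\theta\pi+O(L^{-\alpha}).
\]
In particular $|f_0|\asymp1$. For $j\ne0$, \eqref{eq:Kj0} follows from \eqref{eq:CD}, \eqref{eq:fj}, and $x_j=jh_0+O(|j|^{1+\alpha}L^{-\alpha})$.
\end{proof}

\subsection{The case of small density.}
\begin{prop}\label{prop:small}
If $t(0)\ge2-\delta$ and $L\ge L_0(\delta)$, then $K_{00}\le C\sqrt\delta$, with $C$ independent of $\delta$.
\end{prop}
\begin{proof}
We may take $\delta$ small. Put $y:=\delta^{-1/2}$. At $z=iy$ we have $\vartheta\le3\pi/2$ by \eqref{eq:Riem}. Proposition~\ref{prop:trace} and \eqref{eq:cosh} give $\vartheta^2\lesssim\delta+\vartheta/y$. Hence $|\Im m(iy)|\lesssim1/y$.

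Let $z_l$ be the zeros of $\cK(z,0)$. Lemma~\ref{lem:frame}, applied to $u(z)\wedge u(0)$, shows that they are real and that $\sum_ly^2/(y^2+z_l^2)\lesssim1$. So only $O(1)$ of them lie in $[-2y,2y]$, and the others satisfy $\sum y^2/z_l^2\lesssim1$. For large $L$ the weights on $[-y,y]$ are exponential in $x_j$ up to a bounded factor. Thus for some real $s$,
\[
\frac{K_{j0}}{K_{00}}=e^{sx_j+O(1)}\prod_{|z_l|\le2y}\Big(1-\frac{x_j}{z_l}\Big)\qquad\text{for }|x_j|\le y.
\]
For small $\epsilon$ there are $\gtrsim y$ such nodes with $sx_j\ge0$ and $\min_l|x_j-z_l|\ge\epsilon y$. At each of them $|K_{j0}|\gtrsim K_{00}$. Therefore $K_{00}=\sum_jK_{j0}^2\gtrsim yK_{00}^2$.
\end{proof}

\section{Local Universality: Proofs of Theorems Stated in \S\ref{sec:local}}\label{sec:pflocal}
\subsection{The error bound. Proof of Theorem~\ref{thm:local}.}
We may assume that $L$ is large. We first verify \eqref{eq:field}. For $|n|<L$,
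\[
\mathbb P(n\in S,\ n+1\notin S)=K_{nn}(1-K_{n+1,n+1})+K_{n,n+1}^2\ge\delta^2.
\]
Moving the particle from $x_n$ to $x_{n+1}$ multiplies the probability of such a configuration by $e^{2Z}$, where
\[
Z:=h_ng_n+\sum_{l\in S\setminus\{n,n+1\}}c_l,\qquad c_l:=\log\frac{x_{n+1}-x_l}{x_n-x_l},
\]
and $g_n$ is taken before normalization. Here $\mathbb EZ=h_n(g_n+\Re m(x_n+i))+O(1)$ and ${\rm Var}\,Z\le\sum c_l^2K_{ll}\lesssim1$. By Chebyshev's inequality, $Z\ge\mathbb EZ-C$ on a part of the event of probability at least $\delta^2/2$. The move is injective, so $e^{2\mathbb EZ-2C}\delta^2/2\le1$. The reverse move bounds $\mathbb EZ$ from below.

Hence, after normalization, $m(x+i)=O(1)$ for $|x|\le L/(2M)$. Apply Cauchy's theorem on the rectangle with this base and top side on $y=L$. On its other three sides $m(z)=m(iL)+O(\log(2L/y))$ by \eqref{eq:sigma}. So the mean of $m$ over the base is $m(iL)+O(1)$, and \eqref{eq:field} follows.

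For a large constant $y$, \eqref{eq:Riem} gives $\pi\delta/2\le\vartheta(iy)\le\pi-\pi\delta/2$. Since $t(0)=2\cosh\psi(iy)+O(y^{-1}+(y/L)^\alpha)$, the inequalities \eqref{eq:cosh} show that $2-|t(0)|\gtrsim1$. For $|n|\le\epsilon L$ we have $t(x_n)=t(0)+O((|n|/L)^\alpha)$. Apply Proposition~\ref{prop:osc} with $x_n$ as the origin and a window of half the size. This proves the theorem for $|j|+|n|\le\epsilon L$. For larger indices the bound is trivial.\qed

\subsection{The criterion. Proof of Theorem~\ref{thm:iff}.}
Suppose that (i) and (ii) hold, and translate $x_0$ to $0$. For each fixed $L$, the hypotheses of Theorem~\ref{thm:local} eventually hold with $\alpha=1/2$ and $\delta/2$. Letting $L\to\infty$ afterwards gives the convergence.

Conversely, suppose that $K_{jn}\to\cS_\rho(j-n)$. Then (i) is clear. We work without normalizing. Put $m_0:=\Re m(i)$ and
\[
F(\zeta,z):=e^{-(\zeta-z)m_0}u(\zeta)\wedge v(z)=e^{(\zeta-z)(m(z)-m_0)}{\det}_2(1+Q),
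\]
where ${\det}_2(1+Q)=e^{-\tr Q}\det(1+Q)$ is continuous in the Hilbert-Schmidt norm. Each row of $K$ converges in $\ell^2$, because its entries and its norm converge. By separation, $Q$ converges in Hilbert-Schmidt norm and $m(z)-m_0\to\pi\rho\cot\pi z$. So $F$ converges locally uniformly for $z\notin\mathbb Z$, and the limit is invariant under $(\zeta,z)\mapsto(\zeta+1,z+1)$. Now
\[
\mathop{\rm Res}_{z=x_n}F(x_{n+1},z)=h_ne^{-h_n(g_n+m_0)}K_{n,n+1},\qquad\mathop{\rm Res}_{z=x_{n+1}}F(x_n,z)=-h_ne^{h_n(g_n+m_0)}K_{n,n+1}.
\]
Both residues have finite limits independent of $n$, while $K_{n,n+1}\to\cS_\rho(1)\ne0$. Thus $g_n+m_0$ has a finite limit independent of $n$, which gives (ii).\qed

\section{Varying Weights: Proofs of Theorems Stated in \S\ref{sec:global}}\label{sec:pfglobal}
We apply \S\ref{sec:asym} to the dilated nodes $Nx_n$, to which $h_n$ and $g_n$ now refer. All functions are written in terms of the undilated variable $z$. Thus, before normalization, $m(z)=N^{-1}\sum K_{nn}/(z-x_n)$. Let $m_\mu(z):=\int d\mu(x)/(z-x)$.

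\subsection{Verification of the local assumptions.}
By Privalov's theorem $\varphi\in C^{1,\alpha}_{\rm loc}(a,b)$.

\begin{lemma}\label{lem:data}
Uniformly for $x_n$ in compact subsets of $(a,b)$,
\[
h_n=1/\rho^0(x_n)+O(N^{-\alpha}),\qquad g_n=-\varphi'(x_n)/2+O(N^{-\alpha}).
\]
\end{lemma}
\begin{proof}
We have $h_n\rho^0(s_n)=1$ for some $s_n\in(x_n,x_{n+1})$, which gives the first formula. When $n$ increases by one, $\sum_{l\ne n}\log|x_n-x_l|$ increases by
\[
\log\frac{x_{n+1}-x_0}{x_{N-1}-x_n}+\sum_{l\le N-2,\ l\ne n}\log\Big(1+\frac1{x_n-x_l}\int_{x_l}^{x_{l+1}}\big(h_n\rho^0(s)-1\big)\,ds\Big).
\]
Since $|h_n\rho^0(s)-1|\lesssim|s-s_n|^\alpha$, the $l$th term is
\[
\int_{x_l}^{x_{l+1}}\frac{h_n\rho^0(s)-1}{s_n-s}\,ds+O\big(N^{-\alpha}|l-n|^{\alpha-2}\big).
\]
So the sum is $h_n(\varphi-V)'(s_n)-\log\frac{s_n-a}{b-s_n}+O(N^{-\alpha})$. The two logarithms cancel up to $O(1/N)$. Adding the increment of $NV+\tilde V_N$ gives $2h_ng_n=-h_n\varphi'(s_n)+O(N^{-\alpha})$.
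\end{proof}

Thus $(H_L)$ holds with $L\asymp N$ about every node in a compact subset of $(a,b)$. So does \eqref{eq:field}, because $g_n$ is bounded and $|m(z)|\le1/|y|$.

\subsection{Comparison with the equilibrium measure.}
The next lemma combines single-particle moves with the maximum principle. Related arguments for Coulomb gases appear in \cite{CH,Th}. Cut $[a,b]$ into consecutive cells $I_n\ni x_n$ of $\rho^0$-mass $1/N$. Let $\mu_S$ be the restriction of $\rho^0dx$ to the occupied cells, and put $\nu:=\mu_S-\mu$.

\begin{lemma}\label{lem:pot}
With probability at least $1-N^{-2}$, we have $\cL^\nu=O(N^{-1}\log N)$ on bounded sets, and $E(x_j)\le E(x_n)+O(N^{-1}\log N)$ for all $j\in S$ and $n\notin S$. Consequently, for bounded $z$,
\begin{equation}\label{eq:law}
m(z)=m_\mu(z)+O\Big(\frac{\log N}{N|y|}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $E_S:=\varphi-2\cL^{\mu_S}=E-2\cL^\nu$. For $x\in I_j$, the numbers $\log|x_j-x_l|$ and $N\int_{I_l}\log|x-s|\rho^0(s)\,ds$ differ by $O(1/|j-l|)$, and the latter is $O(\log N)$ when $l=j$. So moving a particle from $x_j$ to an empty node $x_n$ multiplies the probability by
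\[
\exp\big(NE_S(x)-NE_S(x')+O(\log N)\big)\qquad\text{for any }x\in I_j,\ x'\in I_n.
\]
The move is injective, so for given $j,n$ this factor exceeds $N^4$ with probability at most $N^{-4}$. We work on the event that it never does.

Let $\nu=\nu_+-\nu_-$ be the Jordan decomposition, and let $x\in\supp\nu_+$ and $x'\in\supp\nu_-$. Then $x$ lies in an occupied cell and in $\supp(\rho^0dx-\mu)$, while $x'$ lies in an empty cell and in $\supp\mu$. So $E(x')\le E(x)$ by \eqref{eq:EL}, and therefore
\begin{equation}\label{eq:osc}
\cL^\nu(x')-\cL^\nu(x)\le CN^{-1}\log N.
\end{equation}
Scale down the heavier of $\nu_\pm$ to obtain a measure $\tilde\nu$ of total mass zero. The measure $\nu-\tilde\nu$ has bounded density and total variation $O(1/N)$, so its potential is $O(N^{-1}\log N)$ on bounded sets. The function $\cL^{\tilde\nu}$ is continuous on the Riemann sphere and vanishes at infinity. Unless $\tilde\nu=0$, it attains its maximum on $\supp\nu_-$ and its minimum on $\supp\nu_+$. So \eqref{eq:osc} bounds it everywhere. This proves the bound on $\cL^\nu$, and the inequality for $E$ follows from that for $E_S$.

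The gradient estimate for harmonic functions now gives $\int d\nu(x)/(z-x)=O(\log N/(N|y|))$. Replacing cells by nodes costs $O(1/(N|y|))$, and the exceptional event contributes $O(1/(N^2|y|))$. Taking expectations gives \eqref{eq:law}.
\end{proof}

\subsection{The discrete sine kernel. Proof of Theorems~\ref{thm:unif} and~\ref{thm:band}.}
Work in a small fixed disc centered at a point of $(a,b)$. Let $H$ and $G$ extend $1/\rho^0$ and $-\varphi'/2$ as in \eqref{eq:ext}, with $r=0$. Put $\Psi:=H(G+m_\mu)$ and $T:=2\cosh\Psi$. By Lemma~\ref{lem:data}, for $|y|\ge1/N$,
\begin{equation}\label{eq:HG}
|h-H|+|g-G|\lesssim N^{-\alpha},\qquad|\nabla(h-H)|+|\nabla(g-G)|\lesssim N^{-\alpha}/|y|.
\end{equation}
By Proposition~\ref{prop:trace} and \eqref{eq:law}, $m_\mu$ is bounded, $t$ is bounded in $C^\alpha$, and $t\to T$ off the real axis. So $T$ extends to a $C^\alpha$ function that is real on the axis, and $t\to T$ uniformly.

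For almost every $x$ the limit $\Psi(x+i0)$ exists and has imaginary part $-\pi q(x)$. Since $T(x)$ is real, either $q(x)\in\{0,1\}$ or $\Re\Psi(x+i0)=0$. In both cases
\begin{equation}\label{eq:q}
2\cos\pi q(x)=\max\big(-2,\min(2,T(x))\big).
\end{equation}
This proves the regularity of $\cos\pi q$.

Let $x_n\to x\in J$ along a sequence of values of $N$. If $0<q(x)<1$, Proposition~\ref{prop:osc} gives $K_{n+j,n}\to\cS_{q(x)}(j)$ for each $j$. If $q(x)=0$, then $T(x)\ge2$, and Proposition~\ref{prop:small} gives $\sum_jK_{n+j,n}^2=K_{nn}\to0$. The case $q(x)=1$ follows by duality. In each case the entries and the norm of the row converge, so the row converges in $\ell^2$. Since $\rho\mapsto\cS_\rho$ is continuous in $\ell^2$, compactness of $J$ yields Theorem~\ref{thm:unif}.

For the rate, note that $t-T=O(1)$ and $\db(t-T)=O(|y|^{\alpha-1})$ in the disc. For $|y|\ge1/N$, formulae \eqref{eq:t2}, \eqref{eq:law}, and \eqref{eq:HG} give
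\[
|t-T|\lesssim N^{-\alpha}+\frac{\log N}{N|y|},\qquad|\db(t-T)|\lesssim\frac{N^{-\alpha}}{|y|}+|y|^{\alpha-1}\min\Big(1,\frac{\log N}{N|y|}\Big).
\]
Insert these bounds into the Cauchy-Pompeiu formula on a disc of fixed radius about $x_n$. The horizontal integration contributes a factor $O(\log(1/|y|))$, and we obtain $t(x_n)=T(x_n)+O(N^{-\alpha}\log^2N)$. With \eqref{eq:q} and \eqref{eq:Kj0}, this is the first formula of Theorem~\ref{thm:band}.

For the second, let $b_k:=\gamma_{k-1}/\gamma_k\lesssim N$ be the recurrence coefficient for the dilated nodes. In a suitable diagonal frame $f_n=\sqrt{b_kw_n}\,(p_k(x_n),p_{k-1}(x_n))^T$, so $\sum|f_n|^2=2b_k$. By \eqref{eq:W}, $W$ is bounded at a fixed distance from the axis, so Proposition~\ref{prop:osc} applies in this frame. It gives $|f_n|\asymp1$ at all nodes in a neighborhood of $J$, and hence $b_k\asymp N$. The formula is now the first component of \eqref{eq:fj}. The amplitude is $\asymp1$ because $\bJ f_n\wedge f_n\asymp1$.\qed

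\subsection{Band edges. Proof of Theorem~\ref{thm:edge}.}
By \eqref{eq:sqrt}, near $\beta$,
\begin{equation}\label{eq:mmu}
m_\mu(z)=m_\mu(\beta)-\omega^{3/2}(z-\beta)^{1/2}+O\Big(|z-\beta|^\alpha\log\frac{2|z-\beta|}{|y|}\Big).
\end{equation}
Letting $x\uparrow\beta$ in \eqref{eq:q} gives $T(\beta)=2$, and so $m_\mu(\beta)=\varphi'(\beta)/2$.

Take the node nearest $\beta$ as the origin, and normalize. Use the variable $\xi=s+i\eta:=\omega N^{2/3}(z-\beta)$, and put
\[
\Lambda:=N^{1/3}/\omega,\qquad R:=\log^4N,\qquad\fm:=\Lambda m,\qquad B_N:=\frac\Lambda{h_0}(A-\mathbb I),\qquad\tau:=\frac{\Lambda^2}{h_0^2}(t-2)=-\det B_N.
\]
One unit of $\xi$ equals $\Lambda$ units of the dilated variable. We work in $|\xi|\le R$ and call a quantity \emph{negligible} if it is $O(N^{-\epsilon})$. The hypothesis $\alpha>1/2$ makes $N^{(1-2\alpha)/3}$ negligible. Hence so are $h-h_0$, $\Lambda g$, and $\log(w_n/w_0)$. Also
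\begin{equation}\label{eq:lam}
\Lambda^2\lambda\lesssim N^{(1-2\alpha)/3}|\eta|^{\alpha-1}.
\end{equation}

We need one elementary bound. Let $F(\xi)$ be a real constant plus $\sum c_n/(\xi-\xi_n)$, with $c_n\ge0$. Separating the terms with $|\xi_n|\le2R$ from the others gives
\begin{equation}\label{eq:L1}
\int_{-R}^R|F(s+i\eta)|\,ds\lesssim R\,|F(iR)|\log N\qquad\text{for }1/\Lambda\le\eta\le R.
\end{equation}

\emph{Step 1: the trace.} By Lemma~\ref{lem:data}, \eqref{eq:law}, \eqref{eq:mmu}, and \eqref{eq:t2}, for $\eta\ge1/\Lambda$,
\begin{equation}\label{eq:tau}
\fm=-\sqrt\xi+O\Big(\frac{\log N}\eta\Big),\qquad\tau=\Big(\frac{\Lambda\psi}{h_0}\Big)^2\big(1+O(|\psi|^2)\big)+O\Big(\frac{|\fm|}\eta\Big).
\end{equation}
Here $\Lambda\psi=h(\fm+\Lambda g)$. The term containing $|\psi|^2$ is negligible if $|\fm|\le2\sqrt R$, and is $O(\log^2N/\eta^2)$ otherwise. Hence
\[
|\tau-\xi|\lesssim\frac{\sqrt R\log N}{|\eta|}+\frac{\log^2N}{\eta^2}\lesssim\frac1{\log N}\Big(\frac R\eta\Big)^2.
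\]
This also holds for $|\eta|<1/\Lambda$, since $t$ is bounded.

By \eqref{eq:t2} and \eqref{eq:sigma}, $|\db_\xi\tau|\lesssim\Lambda^2\lambda\,(1+|\fm(\xi^*)|)$, where $\xi^*$ corresponds to $z^*$. By \eqref{eq:lam} and \eqref{eq:L1}, $\db_\xi\tau$ is negligible in $L^1$. It is also negligible pointwise for $\eta\ge1/2$, so its Cauchy transform is negligible for $\eta\ge1$. Lemma~\ref{lem:soft} gives
\begin{equation}\label{eq:taulim}
\tau=\xi+o(1)\qquad\text{uniformly on }\Omega:=\{|\xi|\le R/2,\ \eta\ge1\}.
\end{equation}
By \eqref{eq:tau}, $\fm^2=\xi+O(1+|\fm|)$ on $\Omega$, so $\fm=\pm\sqrt\xi+O(1)$. Continuity from $\xi=iR/2$ selects the minus sign:
\begin{equation}\label{eq:mlim}
\fm=-\sqrt\xi+O(1)\qquad\text{on }\Omega.
\end{equation}

\emph{Step 2: compactness.} Choose a frame with $\|W\|=1$ at $\xi=i$, and rescale so that $|u|=|v|=1$ there. The Schwarz-Pick lemma and Lemma~\ref{lem:frame}(b) give
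\begin{equation}\label{eq:Har}
|\fm|+\|W\|\lesssim(1+|\xi|)^2/\eta\qquad\text{for }\eta>0.
\end{equation}
By Lemma~\ref{lem:frame}(c),(d), $v$ is locally bounded in the upper half-plane and $u$ is locally bounded in the plane. Pass to a subsequence on which $P\to P_\infty=(u_\infty,v_\infty)$. Then $u_\infty$ is real entire and $\det P_\infty=1$. Integrating \eqref{eq:mlim} gives, on $\Omega$,
\begin{equation}\label{eq:decay}
|u(\xi)|\lesssim e^{-\frac23\Re\xi^{3/2}+C|\xi|},\qquad|v(\xi)|\lesssim e^{\frac23\Re\xi^{3/2}+C|\xi|}.
\end{equation}

\emph{Step 3: the Airy equation.} In the upper half-plane $B_N\to B:=P_\infty'P_\infty^{-1}$. By \eqref{eq:Aspec},
\begin{equation}\label{eq:B}
\|B_N\|\lesssim(1+|\fm|+1/\eta)\|W\|\qquad\text{for }\eta\ge1/\Lambda.
\end{equation}
With \eqref{eq:Har} and \eqref{eq:Abound}, this gives $B_N=O(\eta^{-2})$ on each fixed disc. There $\db_\xi B_N\to0$ in $L^1$, by \eqref{eq:Abound}, \eqref{eq:lam}, and \eqref{eq:L1} applied to the functions $\ell W\ell^T$. By Lemma~\ref{lem:soft} and Montel's theorem, $B$ extends to a real entire function. It satisfies $\|B\|\lesssim(1+|\xi|)^4/\eta^2$, so by Lemma~\ref{lem:soft} it is a polynomial. On the imaginary axis, \eqref{eq:mlim}, \eqref{eq:Har}, and \eqref{eq:B} give $\|B\|\lesssim\eta^{3/2}$ for $\eta\ge1$. Hence $B=B^{(0)}+\xi B^{(1)}$.

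We have $\tr B=0$, and $-\det B=\xi$ by \eqref{eq:taulim}. So $B^{(0)}$ and $B^{(1)}$ are nilpotent and $\tr B^{(0)}B^{(1)}=1$. Let $e$ span $\ker B^{(1)}$, and let $\Gamma$ be the real matrix with columns $B^{(0)}e$ and $e$. Then
\[
\Gamma^{-1}B\Gamma=\begin{pmatrix}0&1\\\xi&0\end{pmatrix},
\]
so the first row of $\Gamma^{-1}P_\infty$ solves the Airy equation. By \eqref{eq:decay}, $u_\infty$ decays along $\arg\xi=\pi/6$ and $v_\infty$ decays along $\arg\xi=\pi/2$. Therefore
\[
u_\infty=c_1\Gamma\begin{pmatrix}Ai\\Ai'\end{pmatrix},\qquad v_\infty=c_2\Gamma\begin{pmatrix}Bi-iAi\\Bi'-iAi'\end{pmatrix},\qquad c_1c_2\det\Gamma=\pi.
\]
Here $c_1$ is real, and hence so is $c_2$.

\emph{Step 4: the kernel.} By \eqref{eq:W} and Stieltjes inversion, we have the vague convergence
\[
\Lambda^{-1}\sum_nf_nf_n^T\delta_{\xi_n}\to-\frac1\pi\Im(u_\infty v_\infty^T)\,d\xi=\frac{c_2}{\pi c_1}u_\infty u_\infty^T\,d\xi.
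\]
Now $f_n=(1+o(1))\sqrt{w_0}\,u(\xi_n)$, and the $\xi_n$ have spacing $(1+o(1))h_0/\Lambda$. So $w_0/h_0\to c_2/(\pi c_1)$. By \eqref{eq:CD},
\begin{equation}\label{eq:Kedge}
\frac\Lambda{h_0}K_{jn}=(1+o(1))\,\frac{c_2}{\pi c_1}\cdot\frac{u(\xi_j)\wedge u(\xi_n)}{\xi_j-\xi_n}\qquad\text{for }|\xi_j|,|\xi_n|\le R,
\end{equation}
with the derivative understood on the diagonal. For bounded arguments this is $\mathbb A(\xi_j,\xi_n)+o(1)$. The limit does not depend on the subsequence, and $h_0\to1/\rho^0(\beta)$. This proves the first assertion.

\emph{Step 5: the rightmost particle.} Assume that $E>\ell_c$ on $(\beta,b]$. For fixed $s<s'$, Riemann sums and Hadamard's inequality in the Fredholm expansion show that the probability of no particle with $s<\xi_n\le s'$ tends to $\det(1-\mathbb A|_{[s,s']})$. It remains to exclude particles beyond a large $s'$.

Combine Lemma~\ref{lem:frame}(d) with \eqref{eq:decay} on the ray $\arg\xi=\pi/6$. This gives $|u|\lesssim e^{-\xi_n}$ within unit distance of $\xi_n$ when $3\le\xi_n\le R/4$. By \eqref{eq:Kedge} and Cauchy's estimate, the expected number of particles in $(s',R/4]$ is $O(e^{-s'})$.

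Since $q=0$ to the right of $\beta$, \eqref{eq:mmu} holds there on the axis without the logarithm. So $E'(x)=2\omega^{3/2}(x-\beta)^{1/2}+O((x-\beta)^\alpha)$, and $E(x)-\ell_c\gtrsim(x-\beta)^{3/2}$ on $[\beta,b]$. On the event of Lemma~\ref{lem:pot}, $\nu$ tends weakly to zero. So for large $N$ there is an empty node in the band to the left of $\beta$, where $E=\ell_c$. By the same lemma, every particle to the right of $\beta$ then has $\xi_n^{3/2}\lesssim\log N$. In particular none lies beyond $R/4$. Letting $s'\to\infty$ completes the proof.\qed

\end{document}
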